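\documentclass[a4paper,12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\e{{\varepsilon}}
\newcommand{\dt}{\partial_{t}}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{A short proof of the critical exponent for the wave equation with a scale invariant damping and a cubic convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\dt^2v-\Delta v+\frac{2}{1+t}\dt v=(|x|^{-\ga}*v^2)v$ on $\R^3$ with compactly supported data. Ikeda, Tanaka and Wakasa showed that $\ga=0$ separates small data global existence from blow-up, and estimated the lifespan for $-\frac12<\ga\le0$. We give a short self-contained proof of their theorems.

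Our first aim is the existence theory. We use one weight for every $\ga$ and need no decay estimate for the convolution. The same argument gives global existence at $\ga=0$, which they had predicted.

Our second aim is the blow-up. The Cauchy--Schwarz inequality gives a single differential inequality, which we integrate directly. Radial symmetry is not needed, the range becomes $-2<\ga<0$, and the loss $\e^{-\delta}$ in the upper estimate of the lifespan is reduced to a power of $\log(1/\e)$.
\end{abstract}

\tableofcontents

\section{Setting of the problem and known results}

This paper concerns the Cauchy problem
\begin{equation}\label{IVP}
\begin{cases}
\dt^2v-\Delta v+\dfrac{2}{1+t}\dt v=(V_\ga*v^2)v, &(x,t)\in\R^3\times[0,T),\\
v(x,0)=v_0(x),\quad \dt v(x,0)=v_1(x), &x\in\R^3,
\end{cases}
\end{equation}
where $V_\ga(x):=|x|^{-\ga}$, the convolution is taken in $x$, and the real-valued data have compact support. Our aim is to give a short proof that the critical exponent of (\ref{IVP}) is $\ga_c=0$, together with the estimates of the solution and of its lifespan.

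We first recall the undamped equation, whose study goes back to Menzala and Strauss \cite{MS82}. In three dimensions, Hidano \cite{H00} obtained small data scattering for $2<\ga<\frac52$ and small data blow-up for $0<\ga<2$. Tsutaya \cite{T03} treated slowly decaying data. Kubo \cite{K04} proved global existence at the critical value $\ga=2$ for small data decaying like $|x|^{-\nu}$ with $\frac32<\nu<2$, and the endpoint $\nu=\frac32$ was settled by Tanaka and Wakasa \cite{TW}.

Next we turn to the damped equation. When the coefficient of the damping is $2$, the substitution $u=(1+t)v$ removes it; see \cite{DLR15} for power nonlinearities. Using this substitution, Ikeda, Tanaka and Wakasa studied (\ref{IVP}) for slowly decaying data in \cite{ITW0} and for compactly supported data in \cite{ITW}. The latter paper contains local well-posedness for $-\frac12<\ga<3$, global existence and scattering for $0<\ga<3$, a lower estimate of the lifespan for $-\frac12<\ga\le0$, and blow-up of positive radial solutions for $-\frac12<\ga<0$. We know of no other proof of these results.

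The existence proof in \cite{ITW} uses a weight depending on $\ga$. It derives pointwise estimates of the convolution and of the Duhamel term separately for $\ga<2$, $\ga=2$ and $\ga>2$. The blow-up proof combines an upper bound of the solution, an exponential lower bound of its integral, and the improved Kato lemma of \cite{T15}.

Our proof differs in two respects.
\begin{itemize}
\item We fix one weight $\Phi\approx t^{-1}(t-|x|)^{-2/3}$. Since $\frac23>\frac12$, it is bounded in $L^2_x\cap L^\infty_x$, so $V_\ga*\Phi^2$ is bounded for $0\le\ga<3$. Since $\frac23<1$, the Duhamel operator maps $\Phi$ below a multiple of $\Phi$. Hence boundedness of the convolution is enough, and one contraction argument gives all the existence results.
\item We apply the Cauchy--Schwarz inequality on a ball and on a shell. This gives a differential inequality with a linear and a cubic term, and one quadrature gives the upper estimate of the lifespan.
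\end{itemize}

The tools themselves are classical. Weighted $L^\infty$ estimates in null coordinates are due to John \cite{J79}, and Lemma \ref{lem:duhamel} is an estimate of this type; see also \cite{ST97,Sz07}. Up to constants, $\Phi$ is the weight that \cite{ITW} uses for $\ga=-\frac13$, and the exponent $\frac23$ corresponds to $\nu=\frac53$ in Kubo's range. The use of $\int u\,dx$ to prove blow-up goes back to Kato \cite{K80} and Glassey \cite{G81}. The idea that the free wave on the light cone forces exponential growth of this integral, until the cubic term takes over, is from \cite{ITW}, which builds on \cite{H00}. No result of these papers is used below.

\section{Main results}

Throughout the paper we fix $\ga\in(-2,3)$ and $R\ge1$. All data $(v_0,v_1)$ belong to $C^2(\R^3)\times C^1(\R^3)$ and vanish for $|x|>R$. We write $\|(v_0,v_1)\|:=\|v_0\|_{C^2}+\|v_1\|_{C^1}$. The letters $C$ and $c$, with or without subscripts, denote positive constants depending only on $\ga$ and $R$.

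The function $u:=(1+t)v$ satisfies $\dt^2u-\Delta u=(1+t)^{-2}(V_\ga*u^2)u$ with data $(v_0,v_0+v_1)$. As in \cite{ITW}, we work with the integral equation
\begin{equation}\label{IE}
u=u^0+L\big((V_\ga*u^2)u\big),
\end{equation}
where
\begin{align*}
W(\phi|x,t)&:=\frac{t}{4\pi}\int_{|\omega|=1}\phi(x+t\omega)\,dS_\omega\qquad(t\in\R),\\
u^0(x,t)&:=\dt W(v_0|x,t)+W(v_0+v_1|x,t),\\
L(G)(x,t)&:=\int_0^t(1+s)^{-2}\,W(G(\cdot,s)|x,t-s)\,ds.
\end{align*}

\begin{definition}[Solution, Lifespan]
A solution on $[0,T)$ is a function $u\in C(\R^3\times[0,T))$ such that $V_\ga*u^2$ is locally bounded and (\ref{IE}) holds. The lifespan $T(v_0,v_1)$ is the supremum of the $T$ for which a solution exists. We set $T(\e):=T(\e v_0,\e v_1)$.
\end{definition}

The local boundedness gives a meaning to the nonlinear term. It is automatic in the solution space of \cite{ITW}, in which the uniqueness argument of that paper is carried out.

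\subsection{Existence and uniqueness results}

\begin{thm}[Local well-posedness]\label{thm:local}
The following statements hold.
\begin{itemize}
\item (Existence and continuity): For every $\rho>0$ there is $T=T(\ga,R,\rho)>0$ such that all data with $\|(v_0,v_1)\|\le\rho$ have a solution on $[0,T)$ with $|u|\le C\rho$. The map from these data to $u\in L^\infty(\R^3\times[0,T))$ is Lipschitz continuous.
\item (Finite propagation): Every solution vanishes for $|x|>t+R$.
\item (Uniqueness): Two solutions with the same data agree wherever both are defined.
\item (Positivity): If $v_0\equiv0$ and $v_1\ge0$, then every solution satisfies $u\ge u^0\ge0$.
\end{itemize}
\end{thm}

\begin{thm}[Lower estimate of the lifespan]\label{thm:lower}
Let $-2<\ga<0$ and $\|(v_0,v_1)\|\le\rho$. There is $A=A(\ga,R,\rho)>0$ such that $T(\e)\ge A\e^{2/\ga}$ for all $\e>0$.
\end{thm}

\begin{thm}[Global existence, Dissipation, Scattering]\label{thm:global}
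Let $0\le\ga<3$. There is $\rho_0=\rho_0(\ga,R)>0$ such that $T(v_0,v_1)=\infty$ whenever $\|(v_0,v_1)\|\le\rho\le\rho_0$. In that case $v=(1+t)^{-1}u$ satisfies
\begin{equation}\label{decay}
\sup_{x\in\R^3}(1+t+|x|)|v(x,t)|\le C\rho(1+t)^{-1}\qquad(t\ge0).
\end{equation}
Moreover, there is $u^+\in C(\R^3\times[0,\infty))$, solving $\dt^2u^+-\Delta u^+=0$ in the sense of distributions, such that
\begin{equation}\label{scatter}
\sup_{x\in\R^3}(1+t+|x|)|u(x,t)-u^+(x,t)|\le C\rho^3(1+t)^{-2/3}\qquad(t\ge0).
\end{equation}
\end{thm}

\begin{rem}
These theorems contain Theorems 2.1--2.3 of \cite{ITW}. For finite $T$ the weighted norm used there is equivalent to the supremum norm. At $\ga=0$, the bound $T(\e)\ge\exp(A\e^{-2})$ of \cite{ITW} is replaced by $T(\e)=\infty$, as predicted in Remark 2.4 of that paper. For $\ga>-\frac13$ the weight of \cite{ITW} decays faster than ours inside the light cone. That extra decay is not part of the theorems stated there, and we do not prove it.
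\end{rem}

\subsection{Blow-up result}

\begin{thm}[Blow-up and upper estimate of the lifespan]\label{thm:blowup}
Let $-2<\ga<0$, $v_0\equiv0$, $v_1\ge0$ and $v_1\not\equiv0$. Then $T(\e)<\infty$ for every $\e>0$. Moreover, there are $B,\e_1>0$, depending only on $\ga$, $R$ and $\int v_1\,dx$, such that
\begin{equation}\label{upper}
T(\e)\le B\e^{2/\ga}\left(\log\frac1\e\right)^{2/|\ga|}\qquad(0<\e\le\e_1).
\end{equation}
\end{thm}

\begin{rem}
For every $\delta>0$, (\ref{upper}) gives $T(\e)\le B\e^{2/\ga-\delta}$ for small $\e$, which is Theorem 2.4 of \cite{ITW}. As in the proof given there, the constants depend on $\int v_1\,dx$; by Theorem \ref{thm:lower}, some dependence on the size of $v_1$ is unavoidable. Theorems \ref{thm:global} and \ref{thm:blowup} together give $\ga_c=0$.
\end{rem}

Theorems \ref{thm:local}--\ref{thm:global} are proved in Section \ref{sec:existence}, and Theorem \ref{thm:blowup} in Section \ref{sec:blowup}.

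\section{Proof of the existence results}\label{sec:existence}

We write
\[
r:=|x|,\qquad \tau:=t+R+1,\qquad \si:=s+R+1,\qquad k:=\max(-\ga,0)\in[0,2).
\]
Let $P:=\{(x,t): t\ge0,\ r\le t+R\}$, and define
\[
\Phi(x,t):=\frac{1}{\tau(\tau-r)^{2/3}}\quad\mbox{on }P,\qquad \Phi(x,t):=0\quad\mbox{outside }P.
\]
On $P$ we have $1\le\tau-r\le\tau$, and therefore $\tau^{-5/3}\le\Phi\le\tau^{-1}\le1$.

\subsection{Three lemmas on the weight}

The first lemma compares the free solution with $\Phi$.

\begin{lem}[Free solution]\label{lem:free}
The function $u^0$ is continuous, vanishes for $|r-t|>R$, and satisfies $|u^0|\le C_0\|(v_0,v_1)\|\,\Phi$.
\end{lem}

\begin{proof}
We have
\[
u^0(x,t)=\frac1{4\pi}\int_{|\omega|=1}\big(v_0+t\omega\cdot\nabla v_0+tv_0+tv_1\big)(x+t\omega)\,dS_\omega.
\]
The integrand is bounded by $C(1+t)\|(v_0,v_1)\|$ and vanishes unless $|x+t\omega|\le R$. The set of such $\omega$ has diameter at most $2R/t$, hence area at most $C(1+t)^{-2}$. It is empty unless $|r-t|\le R$, in which case $1\le\tau-r\le2R+1$ and $(1+t)^{-1}\le C\Phi$.
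\end{proof}

The second lemma is all we need about the convolution.

\begin{lem}[Convolution]\label{lem:conv}
On $P$ we have $V_\ga*\Phi^2\le C\tau^k$.
\end{lem}

\begin{proof}
In polar coordinates,
\[
\int_{\R^3}\Phi(y,t)^2dy=4\pi\int_0^{\tau-1}\frac{\la^2}{\tau^2}\,\frac{d\la}{(\tau-\la)^{4/3}}\le12\pi.
\]
If $|x|,|y|\le\tau$ and $|x-y|\ge1$, then $V_\ga(x-y)\le(2\tau)^k$. Since $\Phi\le1$ and $\ga<3$, we obtain
\[
V_\ga*\Phi^2\le12\pi(2\tau)^k+\int_{|z|\le1}|z|^{-\ga}dz\le C\tau^k.\qedhere
\]
\end{proof}

The third lemma shows that $L$ preserves the weight.

\begin{lem}[Duhamel term]\label{lem:duhamel}
If $G\in C(\R^3\times[0,T))$ and $|G|\le\Phi$, then $L(G)$ is continuous and $|L(G)|\le C\min(1,t^2)\,\Phi$.
\end{lem}

\begin{proof}
Continuity is clear from the definition of $L$, so we may assume $r>0$. For a radial function $\phi(y)=b(|y|)$, the substitution $\la=|x+t\omega|$ gives the classical formula
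\[
W(\phi|x,t)=\frac1{2r}\int_{|r-t|}^{r+t}\la\,b(\la)\,d\la\qquad(t\ge0).
\]
Note that $W$ is odd in $t$, that $(1+s)^{-1}\le(R+1)/\si$, and that $|y|\le\si-1$ on the support of $\Phi(\cdot,s)$. Hence, for either sign of $t-s=\tau-\si$,
\begin{equation}\label{slice}
\frac{|W(G(\cdot,s)|x,t-s)|}{(1+s)^2}\le\frac{C}{r\si^2}\int_I\frac{d\la}{(\si-\la)^{2/3}},
\end{equation}
where $I$ is the set of $\la$ such that
\[
\big|r-|\tau-\si|\big|\le\la\le r+|\tau-\si|,\qquad\la\le\si-1.
\]
Put $\alpha:=\si+\la$ and $\beta:=\si-\la$. For $s\le t$, the condition $\la\in I$ implies
\[
\tau-r\le\alpha\le\tau+r,\qquad1\le\beta\le\tau-r.
\]
In particular $L(G)=0$ outside $P$. On $P$ we integrate (\ref{slice}) over $0\le s\le t$. Using $\si\ge\alpha/2$ and $d\la\,ds=\frac12d\alpha\,d\beta$, we get
\[
|L(G)|\le\frac Cr\int_{\tau-r}^{\tau+r}\frac{d\alpha}{\alpha^2}\int_0^{\tau-r}\frac{d\beta}{\beta^{2/3}}
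=\frac{6C}{(\tau+r)(\tau-r)^{2/3}}\le6C\,\Phi.
\]
Finally, for $t\le1$ we have $|L(G)|\le t^2\sup|G|\le t^2$, while $\Phi\ge(R+2)^{-5/3}$ on $P$.
\end{proof}

\subsection{The solution space $X(T)$ and the trilinear estimate}

Let $X(T)$ be the Banach space of all $u\in C(\R^3\times[0,T))$ such that $|u|\le M\Phi$ for some $M\ge0$. The norm $\|u\|_{X(T)}$ is the least such $M$. Set
\[
D(T):=\min(T^2,T^k).
\]
When $k=0$ we also allow $T=\infty$, with $D(\infty):=1$.

Let $u_1,u_2,u_3\in X(T)$. The function $(V_\ga*(u_1u_2))u_3$ is continuous, because $V_\ga$ is locally integrable. By Lemma \ref{lem:conv}, its absolute value is at most $C\tau^k\Phi\prod_i\|u_i\|_{X(T)}$. Since $\min(1,T^2)(T+R+1)^k\le CD(T)$, Lemma \ref{lem:duhamel} yields
\begin{equation}\label{tri}
\big\|L\big((V_\ga*(u_1u_2))u_3\big)\big\|_{X(T)}\le C_1D(T)\prod_{i=1}^3\|u_i\|_{X(T)}.
\end{equation}

\begin{prop}[Existence in $X(T)$]\label{prop:fix}
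There is $c_1>0$ with the following property. If $\rho^2D(T)\le c_1$, then all data with $\|(v_0,v_1)\|\le\rho$ have a solution with $\|u\|_{X(T)}\le2C_0\rho$. The map from these data to $u\in X(T)$ is Lipschitz continuous.
\end{prop}

\begin{proof}
Take $c_1:=(24C_0^2C_1)^{-1}$ and $M:=2C_0\rho$, so that $3C_1D(T)M^2\le\frac12$. By (\ref{tri}), the map $u\mapsto L((V_\ga*u^2)u)$ has Lipschitz constant at most $\frac12$ on the ball $\|u\|_{X(T)}\le M$, and it vanishes at $0$. By Lemma \ref{lem:free}, $\|u^0\|_{X(T)}\le M/2$. So the right-hand side of (\ref{IE}) is a contraction of this ball into itself. For the fixed points $u,w$ belonging to two data we have
\[
\|u-w\|_{X(T)}\le\|u^0-w^0\|_{X(T)}+\tfrac12\|u-w\|_{X(T)},
\]
and Lemma \ref{lem:free} gives the Lipschitz continuity.
\end{proof}

\subsection{Proof of Theorems \ref{thm:local}, \ref{thm:lower} and \ref{thm:global}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
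(Existence and continuity): Apply Proposition \ref{prop:fix} with $T=\sqrt{c_1}/\rho$.

The other statements follow from Gronwall's inequality and the bound
\begin{equation}\label{crude}
|L(G)(x,t)|\le t\int_0^t\sup_{|y-x|=t-s}|G(y,s)|\,ds.
\end{equation}
Let $u$ be a solution on $[0,T)$ and put $U:=V_\ga*u^2\ge0$. For $t_0<T$ and $x_0\in\R^3$, the function $U$ is bounded on the cone $K:=\{(x,t):t\ge0,\ |x-x_0|\le t_0-t\}$. Suppose that a continuous function $h\ge0$ satisfies $h\le L(Uh)$ on $K$. By (\ref{crude}), the maximum $H(t)$ of $h$ over the section of $K$ at time $t$ is at most a constant times $\int_0^tH(s)\,ds$. Hence $h=0$ on $K$.

(Finite propagation): If $|x_0|>t_0+R$, then $u^0=0$ on $K$, and we may take $h=|u|$.

(Positivity): Here $u^0=W(v_1|\cdot,\cdot)\ge0$, so we may take $h=\max(-u,0)$ on any $K$. Thus $u\ge0$, and (\ref{IE}) gives $u\ge u^0$.

(Uniqueness): Let $u,w$ be solutions with the same data, both defined up to and including time $t_0$. For $t\le t_0$ they are bounded and supported in a fixed ball. Therefore the difference of the nonlinear terms at time $t$ is at most a constant times $\sup_x|u(x,t)-w(x,t)|$. By (\ref{crude}) and Gronwall's inequality, $u=w$ for $t\le t_0$.
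\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Proposition \ref{prop:fix} with $\e\rho$ in place of $\rho$ and with $T=(c_1\rho^{-2}\e^{-2})^{1/k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
(Global existence and dissipation): Now $k=0$. Proposition \ref{prop:fix} with $T=\infty$ and $\rho_0:=\sqrt{c_1}$ gives a global solution with $|u|\le2C_0\rho\,\Phi$. Since $(1+t+r)\Phi\le2$, this proves (\ref{decay}).

(Scattering): Put $G:=(V_\ga*u^2)u$, so that $|G|\le C\rho^3\Phi$ by Lemma \ref{lem:conv}. For each $s\ge0$, the function
\[
w_s(x,t):=(1+s)^{-2}\,W(G(\cdot,s)|x,t-s)
\]
is a continuous distributional solution of the free wave equation, by Kirchhoff's formula. For $s\ge t$, the condition $\la\in I$ in (\ref{slice}) implies
\[
\tau-r\le\beta\le\tau+r,\qquad2\si\ge\alpha\ge\tau+r.
\]
Let $p$ and $q$ be the real cube roots of $\tau+r$ and $\tau-r$. Then
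\[
\frac1{2r}\int_{\tau-r}^{\tau+r}\frac{d\beta}{|\beta|^{2/3}}=\frac{3(p-q)}{p^3-q^3}=\frac3{p^2+pq+q^2}\le\frac4{p^2}.
\]
Thus, for $s\ge t$, we have $|w_s(x,t)|\le C\rho^3\si^{-2}(\tau+r)^{-2/3}$, and $w_s(x,t)=0$ unless $2\si\ge\tau+r$. (The case $r=0$ follows by continuity.) Consequently the integral in
\[
u^+:=u^0+\int_0^\infty w_s\,ds
\]
converges locally uniformly, so $u^+$ is a continuous solution of the free wave equation. Finally,
\[
|u^+-u|=\left|\int_t^\infty w_s\,ds\right|\le\frac{C\rho^3}{(\tau+r)^{2/3}}\int_{(\tau+r)/2}^\infty\frac{d\si}{\si^2}=\frac{2C\rho^3}{(\tau+r)^{5/3}},
\]
which gives (\ref{scatter}).
\end{proof}

\section{Proof of the blow-up result}\label{sec:blowup}

In this section $k=-\ga\in(0,2)$, so that $V_\ga(x)=|x|^k$. The next lemma bounds the convolution from below at every point.

\begin{lem}[Lower bound of the convolution]\label{lem:below}
Let $0\le a<b$, and let $f$ be continuous with compact support. Then for every $x\in\R^3$,
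\[
\left(\int_{a\le|y|\le b}f(y)\,dy\right)^2\le Cb^{2-k}(b-a)\,(V_\ga*f^2)(x).
\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, the left-hand side is at most
\[
(V_\ga*f^2)(x)\int_{a\le|y|\le b}|x-y|^{-k}dy.
\]
Take polar coordinates whose axis passes through $x$, with polar angle $\theta$. Then $|x-y|\ge|y|\sin\theta$. Since $k<2$, the last integral is at most
\[
2\pi\int_0^\pi(\sin\theta)^{1-k}d\theta\int_a^b\la^{2-k}d\la\le Cb^{2-k}(b-a).\qedhere
\]
\end{proof}

\begin{rem}
Inequality (4.2) of \cite{ITW} bounds $\int(V_\ga*u^2)u\,dx$ from below by $(2(1+t))^{-\ga}\int u\,dx\int u^2dx$, with $R=1$. For $\ga<0$, the support condition $|x-y|\le2(1+t)$ gives this inequality in the opposite direction. Lemma \ref{lem:below} takes the place of that step.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let $u$ be the solution on $[0,T(\e))$ with data $(0,\e v_1)$. By Theorem \ref{thm:local}, it is supported in $P$ and $u\ge u^0\ge0$. Set
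\[
m:=\e\int_{\R^3}v_1\,dx>0,\qquad F(t):=\int_{\R^3}u(x,t)\,dx.
\]
By Fubini's theorem, $\int W(\phi|x,t)\,dx=t\int\phi\,dx$. So $\int u^0dx=mt$, and integrating (\ref{IE}) in $x$ gives
\[
F(t)=mt+\int_0^t\frac{t-s}{(1+s)^2}\int_{\R^3}(V_\ga*u^2)u\,dx\,ds.
\]
Hence $F\in C^2$, $F\ge0$, $F'\ge m$ and $F''=(1+t)^{-2}\int(V_\ga*u^2)u\,dx$.

Let $t\ge R$. We apply Lemma \ref{lem:below} to $u(\cdot,t)$ twice. On the shell $t-R\le|y|\le t+R$, the integral of $u$ is at least $\int u^0dy=mt$. On the ball $|y|\le t+R$, it equals $F(t)$. This gives
\[
V_\ga*u^2\ge cm^2t^k,\qquad V_\ga*u^2\ge ct^{k-3}F(t)^2
\]
for all $x$. Therefore
\begin{equation}\label{ODI}
F''\ge ct^{k-2}\big(m^2F+t^{-3}F^3\big)\qquad(R\le t<T(\e)).
\end{equation}

Suppose that $R\le S<T(\e)/2$, and put
\[
z(s):=\frac{F(Ss)-F(S)}{mS^{3/2}}\qquad(1\le s\le2).
\]
Then $z(1)=0$ and $z'\ge S^{-1/2}$. Since $F(Ss)\ge mS^{3/2}z(s)\ge0$, inequality (\ref{ODI}) implies
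\[
z''\ge\Lambda^2(z+z^3),\qquad\Lambda:=c_2\,mS^{k/2}.
\]
Multiplying by $2z'$ and integrating, we obtain $(z')^2\ge S^{-1}+\Lambda^2(z^2+\frac12z^4)$. We separate variables on $1\le s\le2$ and split the integral at $z=\frac12S^{-1/2}$ and $z=1$, keeping one term under the root on each piece:
\[
1\le\int_0^\infty\frac{dz}{\sqrt{S^{-1}+\Lambda^2(z^2+\frac12z^4)}}\le\frac12+\frac{\log(2S^{1/2})}{\Lambda}+\frac{\sqrt2}{\Lambda}.
\]
Since $S\ge1$, we conclude that
\begin{equation}\label{key}
mS^{k/2}\le C_2\log(2S)\qquad\mbox{whenever }R\le S<T(\e)/2.
\end{equation}

The inequality in (\ref{key}) fails for large $S$, so $T(\e)<\infty$. To prove (\ref{upper}), define $B$ by $(B/2)^{k/2}\int v_1\,dx=4C_2/k$ and take
\[
S:=\frac B2\left(\frac1\e\log\frac1\e\right)^{2/k}.
\]
Then $mS^{k/2}=(4C_2/k)\log(1/\e)$, whereas $C_2\log(2S)=(2C_2/k+o(1))\log(1/\e)$ as $\e\to0$. Thus for small $\e$ we have $S\ge R$, and the inequality in (\ref{key}) fails. Hence $T(\e)\le2S$, which is (\ref{upper}).
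\end{proof}

\end{document}
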